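\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\e}{\mathrm e}
\newcommand{\Step}[1]{\par\medskip\noindent\textit{#1.}\quad}

\title[Parseval orbits by exhaustion]
{Parseval orbit frames for solvable Lie groups:\\ a short proof by exhaustion}
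\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oussa recently proved that every infinite-dimensional irreducible unitary
representation of an exponential solvable Lie group has near-Parseval frames
in the orbit of one vector.  We give a short proof of this theorem, including
its assertions on the sampling set and on orthonormal bases.  The frame is
obtained by iterating one finite lemma, which reduces the defect of the frame
operator while keeping that operator below the identity.  The hypothesis of
the lemma is verified with one commutator and Wiener's theorem on continuous
measures.  No theorem on the decay of matrix coefficients and no structure
theory of exponential groups is needed.  The argument also proves more: the
frame is exactly Parseval, and the group may be any connected solvable Lie
group.
\end{abstract}

\maketitle

\section{Introduction}

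\subsection{Orbit frames and the effective quotient}

Let $\pi$ be a unitary representation of a locally compact group $G$ on a
Hilbert space $\cH$.  Representations are always strongly continuous, Hilbert
spaces are complex and separable, and inner products are linear on the left.
An \emph{orbit frame} with bounds $0<A\leq B<\infty$ is a family
$\{\pi(\gamma)\phi:\gamma\in\Gamma\}$, with $\Gamma\subset G$ countable, such
that
\[
 A\|f\|^2\leq\sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)\phi\rangle|^2
 \leq B\|f\|^2\qquad(f\in\cH).
\]
It is \emph{Parseval} if one can take $A=B=1$.

The terms of this sum do not see scalar factors.  We therefore write
\[
 K=\{g\in G:\pi(g)\in\T I\},\qquad Q=G/K,\qquad q:G\to Q
\]
for the \emph{projective kernel}, which is a closed normal subgroup, the
\emph{effective quotient}, and the quotient map.  A set $\Lambda\subset Q$ is
\emph{left relatively separated} if $\sup_{x\in Q}\#(\Lambda\cap xV)<\infty$
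for some relatively compact identity neighborhood $V$.

\subsection{Earlier work and the scope of the simplification}

Orbit frames are classically obtained by sampling a continuous reproducing
formula, as in coorbit theory \cite{FG} or through the discretization theorem
of Freeman and Speegle \cite{FS}.  F\"uhr and Oussa \cite{FO} and
Belti\c{t}\u{a} and van Velthoven \cite{BV} construct frames by applying the
latter theorem to a nonunimodular subgroup.  Explicit constructions give tight
frames for classes of induced representations \cite{O18,O19} and orthonormal
bases for large classes of representations of nilpotent groups \cite{GR,O24}.

The closest work is Oussa's paper \cite{O26}.  Its main theorem
\cite[Theorem~1.2]{O26} provides orbit frames with bounds $(1\pm\varepsilon)^2$
for every infinite-dimensional irreducible representation of an exponential
solvable Lie group.  We know of no other proof of that theorem.  The proof in
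\cite{O26} has three parts.  The first approximates a fixed Parseval frame,
using superdecreasing weights, a Schur test on an infinite Gram matrix, and
three error operators.  The second verifies the mixing hypotheses of that
construction.  It relies on the results of Bekka and Ludwig \cite{BL} that $K$
is connected and that coefficients vanish at infinity modulo $K$, and on the
spectral criterion for exponentiality.  The third treats abelian $Q$ by means
of principal bundles and multiplier cohomology.

We keep the central device of \cite{O26}, called there \emph{storage and
retrieval}.  One adds $N^{-1/2}\pi(h)^{-1}u$ to the generator and samples at
$N$ points $y_jh$, with each $y_j$ near the identity, so as to recover $N$
approximate copies of $N^{-1/2}u$.  The division into abelian and nonabelian
$Q$ and the count that gives relative separation also follow \cite{O26}.

The main change is that no target frame is fixed.  At each stage we store a
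vector $u$ computed from the current defect of the frame operator.  Later
stages then correct the errors of earlier ones, and errors never have to be
summed.  A pigeonhole argument removes one of the two mixing hypotheses of
\cite{O26}.  What remains follows from the absence of eigenvectors for a single
one-parameter group.  That absence is an instance of the Mautner phenomenon
\cite{Mautner,Moore}, and we prove it directly by Mautner's conjugation
argument.  Apart from basic Lie theory and spectral theory, the proof of
Theorem~\ref{thm:main} quotes only Wiener's theorem and the
Stone--von Neumann theorem.

\subsection{Main results}

\begin{theorem}[Parseval orbit frames]\label{thm:main}
Let $\pi$ be an infinite-dimensional irreducible unitary representation of a
connected solvable Lie group $G$.  There are a nonzero $\phi\in\cH$ and a
countable set $\Gamma\subset G$ such that
\begin{equation}\label{eq:parseval}
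 \sum_{\gamma\in\Gamma}|\langle f,\pi(\gamma)\phi\rangle|^2=\|f\|^2
 \qquad(f\in\cH),
\end{equation}
the map $q$ is injective on $\Gamma$, and $q(\Gamma)$ is left relatively
separated.  If $Q$ is abelian, one can arrange in addition that
$\{\pi(\gamma)\phi:\gamma\in\Gamma\}$ is an orthonormal basis and that
$q(\Gamma)$ is a lattice in $Q$.
\end{theorem}

Exponential solvable groups are connected, and \eqref{eq:parseval} implies the
bounds $(1\pm\varepsilon)^2$ for every $0<\varepsilon<1$.  Hence
Theorem~\ref{thm:main} contains all of \cite[Theorem~1.2]{O26}.  It also
settles the Parseval part of the question left open in
\cite[Remark~7.1]{O26}.  The other two classes of groups treated in that paper
receive the same improvement.

\begin{theorem}[Semisimple groups]\label{thm:semisimple}
Let $G$ be a connected semisimple real Lie group with finite center, or
$\SL_d(\Bbbk)$ with $d\geq2$ and $\Bbbk$ a local field.  Every
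infinite-dimensional irreducible unitary representation of $G$ has a Parseval
orbit frame for which $q|_\Gamma$ is injective and $q(\Gamma)$ is left
relatively separated.
\end{theorem}

\subsection{Plan of the proof}

Section~\ref{sec:prelim} fixes notation and states the two classical theorems.
Section~\ref{sec:exhaustion} constructs a Parseval orbit frame under a
condition that we call spreading, and Section~\ref{sec:solvable} verifies this
condition when $Q$ is solvable and nonabelian.  Section~\ref{sec:beyond}, which
is not needed for Theorem~\ref{thm:main}, recovers the storage theorem of
\cite{O26} and proves Theorem~\ref{thm:semisimple}.
Section~\ref{sec:abelian} deals with abelian $Q$, and
Section~\ref{sec:final} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frame operators and coefficients}

Write $x\otimes x$ for the operator $f\mapsto\langle f,x\rangle x$.  We have
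\begin{align}
 (x+y)\otimes(x+y)&\leq2\,x\otimes x+2\,y\otimes y,\label{eq:sum}\\
 \|x\otimes x-y\otimes y\|&\leq\|x-y\|\,(\|x\|+\|y\|).\label{eq:lipschitz}
\end{align}
The norm of a finite sum $\sum_jx_j\otimes x_j$ equals that of the Gram matrix
of the $x_j$, so it is at most the largest absolute row sum of that matrix.
For $w\in\cH$ and a finite set $F\subset G$, put
\[
 S(w,F)=\sum_{g\in F}\pi(g)w\otimes\pi(g)w.
\]
By \eqref{eq:lipschitz}, this operator is a norm-continuous function of $w$.

For $v\in\cH$, the formula
\[
 c_v(q(g))=|\langle\pi(g)v,v\rangle|
\]
defines a continuous function on $Q$ with $c_v(x^{-1})=c_v(x)$.  If $\|v\|=1$,
then $\{x\in Q:c_v(x)=1\}$ is the stabilizer of the line $\mathbb Cv$.  It is a
closed subgroup, and $c_v$ is invariant under conjugation by its elements.

When $G$ is a connected Lie group, so is $Q$.  We denote its Lie algebra by
$\fq$ and its exponential map by $\exp$.  For $X\in\fq$, the symbol
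$\widetilde X$ denotes a preimage in the Lie algebra of $G$, so that
$q(\exp_Gt\widetilde X)=\exp tX$.

\subsection{Two classical theorems}

\emph{Wiener's theorem} \cite[Chapter~VI, \S2]{Katznelson} says that
$R^{-1}\int_0^R|\widehat\mu(t)|^2\,dt\to0$ as $R\to\infty$ if $\mu$ is a finite
positive measure on $\R$ without atoms.  Applied to spectral measures, it shows
that a representation $\rho$ of $\R$ with no eigenvector satisfies
\begin{equation}\label{eq:wiener}
 \lim_{R\to\infty}\frac1R\int_0^R|\langle\rho(t)w,w\rangle|^2\,dt=0
 \quad\text{for every vector }w.
\end{equation}

The \emph{Stone--von Neumann theorem} \cite[Theorem~1.50]{Folland} says the
following.  Let $\alpha$ and $\mu$ be unitary representations of $\R^d$ on
$\cH$ that are jointly irreducible and satisfy
\begin{equation}\label{eq:weyl}
 \mu(\xi)\alpha(x)=\e^{2\pi i\xi\cdot x}\alpha(x)\mu(\xi).
\end{equation}
Then some unitary map $\cH\to L^2(\R^d)$ carries $\alpha(x)$ to translation by
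$x$ and $\mu(\xi)$ to multiplication by $t\mapsto\e^{2\pi i\xi\cdot t}$.

\section{The exhaustion construction}\label{sec:exhaustion}

In this section $G$ is any locally compact group, and $\pi$ is any unitary
representation on a nonzero Hilbert space.

\subsection{Spreading representations}

\begin{definition}\label{def:spreading}
We call $\pi$ \emph{spreading} if, for every unit vector $w$, every integer
$M\geq2$, and every identity neighborhood $U\subset G$, there are $h\in G$ and
$y_1,\ldots,y_M\in U$ such that
\begin{equation}\label{eq:spreading}
 |\langle\pi(y_ih)w,\pi(y_jh)w\rangle|<1/M\qquad(i\neq j).
\end{equation}
\end{definition}

The left side of \eqref{eq:spreading} equals $c_w(q(h^{-1}y_j^{-1}y_ih))$.

\subsection{Reducing the defect}

The next lemma enlarges a finite orbit system while moving its generator
arbitrarily little.  The frame operator stays below $I$, and the gain in a
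prescribed direction is bounded below in terms of the defect in that direction.

\begin{lemma}[One step]\label{lem:step}
Let $\pi$ be spreading, let $0<\|w\|<\frac12$, and let $f$ be a unit vector.
Let $F\subset G$ be a finite set such that $q|_F$ is injective and
$\|S(w,F)\|<1$.  Then there are vectors $w'$ arbitrarily close to $w$ and
corresponding finite sets $E\subset G\setminus F$ such that $q$ is injective on
$F\cup E$ and
\begin{equation}\label{eq:step}
 \|S(w',F\cup E)\|<1,\qquad
 \langle S(w',E)f,f\rangle>\tfrac15\,\langle(I-S(w',F))f,f\rangle^2.
\end{equation}
\end{lemma}

\begin{proof}
We choose a vector to store, sample it at $N$ points, and let $N\to\infty$.

\Step{Step 1: choose the vector}
Put $S=S(w,F)$, $T=I-S$, and $u=\frac12Tf$.  Let $P$ be the orthogonal
projection onto the span of $f$ and $\pi(F)w$, and put $P^\perp=I-P$.  Then
$S=PSP$ and $Pu=u$.  Since $0\leq T\leq I$, the Cauchy--Schwarz inequality
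gives $|\langle x,u\rangle|^2\leq\frac14\langle Tx,x\rangle$ for all $x$.  Thus
$S+2\,u\otimes u\leq\frac12(I+S)$, and compression by $P$ yields
\begin{equation}\label{eq:room}
 S+2\,u\otimes u\leq\tfrac12(1+\|S\|)\,P.
\end{equation}

\Step{Step 2: choose the points}
Let $N>1/\|w\|$ be an integer, and let $U$ be an identity neighborhood on which
$\|\pi(y)u-u\|\leq1/N$.  Apply Definition~\ref{def:spreading} to $w/\|w\|$ and
$U$ with $M=N+N^2\rank P$, and put $r_j=\pi(y_jh)w$.  The row sums of the Gram
matrix give
\begin{equation}\label{eq:bessel}
 \sum_jr_j\otimes r_j\leq2\|w\|^2I\leq I.
\end{equation}
Compressing by $P$ and taking traces, we get $\sum_j\|Pr_j\|^2\leq\rank P$.
So at most $N^2\rank P$ indices have $\|Pr_j\|>1/N$.  Keep $N$ of the others
and number them $1,\ldots,N$.  Set
\[
 E=\{y_1h,\ldots,y_Nh\},\qquad w'=w+N^{-1/2}\pi(h)^{-1}u.
\]
No two $r_j$ are proportional, by \eqref{eq:spreading}.  None of those kept
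lies in $P\cH$, since $\|Pr_j\|\leq1/N<\|r_j\|$.  Hence $E$ has $N$ elements,
is disjoint from $F$, and $q$ is injective on $F\cup E$.

\Step{Step 3: let $N\to\infty$}
Below, $o(1)$ denotes an operator whose norm tends to zero.  We have $w'\to w$,
so $S(w',F)=S+o(1)$.  The new orbit vectors are
\[
 \pi(y_jh)w'=P^\perp r_j+v_j,\qquad v_j=Pr_j+N^{-1/2}\pi(y_j)u.
\]
Here $\|v_j-N^{-1/2}u\|\leq2/N$.  By \eqref{eq:lipschitz}, each
$v_j\otimes v_j$ is within $O(N^{-3/2})$ of $N^{-1}u\otimes u$, and so
\begin{equation}\label{eq:retrieval}
 \sum_{j=1}^Nv_j\otimes v_j=u\otimes u+o(1).
\end{equation}
Now \eqref{eq:sum}, \eqref{eq:bessel}, \eqref{eq:retrieval}, and
\eqref{eq:room} give
\begin{align*}
 S(w',F\cup E)&\leq S+2\,u\otimes u+4\|w\|^2P^\perp+o(1)\\
 &\leq\tfrac12(1+\|S\|)\,P+4\|w\|^2P^\perp+o(1).
\end{align*}
Both coefficients are less than $1$, so the first inequality in
\eqref{eq:step} holds for large $N$.  Since $P^\perp f=0$, we also have
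\[
 \langle S(w',E)f,f\rangle=\sum_{j=1}^N|\langle f,v_j\rangle|^2
 \longrightarrow|\langle f,u\rangle|^2=\tfrac14\langle Tf,f\rangle^2.
\]
The right side of the second inequality tends to
$\frac15\langle Tf,f\rangle^2$, and $\langle Tf,f\rangle>0$.  So that
inequality also holds for large $N$.
\end{proof}

\subsection{The abstract frame theorem}

\begin{theorem}[Exhaustion]\label{thm:exhaustion}
Every spreading representation has a Parseval orbit frame
$\{\pi(\gamma)\phi:\gamma\in\Gamma\}$ such that $q|_\Gamma$ is injective and
$q(\Gamma)$ is left relatively separated.
\end{theorem}

\begin{proof}
Let $(f_n)_{n\geq1}$ run through an orthonormal basis, taking each value
infinitely often.

\Step{Step 1: iterate the lemma}
Let $F_0=\emptyset$, and let $B_0$ be a closed ball of positive radius in
$\{w:0<\|w\|<\frac12\}$.  Given $B_{n-1}$ and $F_{n-1}$, apply
Lemma~\ref{lem:step} to the center of $B_{n-1}$, the set $F_{n-1}$, and the
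vector $f_n$.  Take $w'$ in the interior of $B_{n-1}$ and put
$F_n=F_{n-1}\cup E$.  The inequalities \eqref{eq:step} are open conditions on
$w'$.  They therefore hold throughout a closed ball $B_n\subset B_{n-1}$ of
radius in $(0,1/n)$, and the induction continues.

Let $\phi\neq0$ be the common point of the balls, and let
$\Gamma=\bigcup_nF_n$.  Then $q|_\Gamma$ is injective, and the operators
$S_n=S(\phi,F_n)$ satisfy
\begin{equation}\label{eq:gain}
 S_{n-1}\leq S_n\leq I,\qquad
 \langle(S_n-S_{n-1})f_n,f_n\rangle
 >\tfrac15\langle(I-S_{n-1})f_n,f_n\rangle^2.
\end{equation}

\Step{Step 2: show that the defect vanishes}
The $S_n$ increase strongly to an operator $S_\infty\leq I$.  Fix a basis
vector $f$, and put $\delta=\langle(I-S_\infty)f,f\rangle\geq0$.  By
\eqref{eq:gain}, the bounded increasing sequence $\langle S_nf,f\rangle$ grows
by at least $\delta^2/5$ whenever $f_n=f$.  Hence $\delta=0$.  A positive
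operator with zero diagonal is zero, so $S_\infty=I$.  This is
\eqref{eq:parseval}.

\Step{Step 3: count points in the quotient}
We argue as in \cite[Lemma~2.5]{O26}.  Choose a relatively compact identity
neighborhood $V\subset Q$ on which $c_\phi\geq\frac12\|\phi\|^2$.  For
$g\in G$, the identity \eqref{eq:parseval} applied to $\pi(g)\phi$ gives
\[
 \|\phi\|^2=\sum_{\gamma\in\Gamma}c_\phi(q(g^{-1}\gamma))^2
 \geq\tfrac14\|\phi\|^4\,\#\bigl(q(\Gamma)\cap q(g)V\bigr).
\]
Thus $q(\Gamma)$ is left relatively separated.
\end{proof}

\section{Spreading in solvable Lie groups}\label{sec:solvable}

Let $G$ be a connected Lie group and let $\pi$ be irreducible.  Both proofs in
this section use one identity in $Q$.  If $X,Y\in\fq$ and $[X,[X,Y]]=0$, then
$\e^{m\operatorname{ad}X}Y=Y+m[X,Y]$, and therefore
\begin{equation}\label{eq:shear}
 \exp(mX)\exp(Y/m)\exp(-mX)=\exp\bigl([X,Y]+Y/m\bigr)\qquad(m\geq1).
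\end{equation}

\begin{lemma}[No eigenvectors]\label{lem:no-eigenvector}
If $Z$ is a nonzero element of an abelian ideal $\fb$ of $\fq$, then the
representation $t\mapsto\pi(\exp_Gt\widetilde Z)$ has no eigenvector.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector, and let $\mathfrak h$ be the Lie algebra of the
stabilizer of $\mathbb Cv$ in $Q$.  It suffices to show that
$\mathfrak a=\mathfrak h\cap\fb$ is zero.

Let $X\in\mathfrak a$ and $Y\in\fq$.  Then $[X,Y]\in\fb$, so \eqref{eq:shear}
applies.  Since $c_v$ is invariant under conjugation by $\exp(mX)$,
\[
 c_v(\exp[X,Y])=\lim_{m\to\infty}c_v\bigl(\exp([X,Y]+Y/m)\bigr)
 =\lim_{m\to\infty}c_v(\exp(Y/m))=1.
\]
The same holds for every multiple of $Y$, so $[X,Y]\in\mathfrak h$.  Thus
$\mathfrak a$ is an abelian ideal, and $L=q^{-1}(\exp\mathfrak a)$ is a normal
subgroup of $G$.  It acts on $v$ by a character $\chi$.

Fix $l\in L$.  Each $\pi(g)v$ is an eigenvector of $\pi(l)$, with eigenvalue
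$\chi(g^{-1}lg)$.  Eigenvectors with different eigenvalues are orthogonal, and
$g\mapsto\pi(g)v$ is continuous.  So the eigenvalue is locally constant in $g$,
and hence constant, as $G$ is connected.  By irreducibility, the vectors
$\pi(g)v$ span a dense subspace, so $\pi(l)$ is scalar.  Therefore $L\subset K$
and $\mathfrak a=0$.
\end{proof}

\begin{proposition}[The nonabelian case]\label{prop:nonabelian}
If $Q$ is solvable and nonabelian, then $\pi$ is spreading.
\end{proposition}

\begin{proof}
Let $w$, $M$, and $U$ be as in Definition~\ref{def:spreading}.

\Step{Step 1: choose a commutator}
Let $\fb$ be the last nonzero term of the derived series of $\fq$.  It is an
abelian ideal, and it is spanned by brackets because $\fq$ is nonabelian.  If
$\fb$ is central, let $Z=[X,Y]$ be any nonzero bracket lying in $\fb$.
Otherwise, choose $X\in\fb$ and $Y\in\fq$ with $Z=[X,Y]\neq0$.  In both cases
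\[
 0\neq Z=[X,Y]\in\fb,\qquad[X,Z]=0.
\]

\Step{Step 2: apply Wiener's theorem}
By Lemma~\ref{lem:no-eigenvector} and \eqref{eq:wiener}, the averages of
$\sum_{k=1}^Mc_w(\exp ktZ)^2$ over $t\in[0,R]$ tend to zero.  Hence there is a
$t$ such that
\begin{equation}\label{eq:small}
 c_w(\exp ktZ)<1/M\qquad(1\leq|k|\leq M).
\end{equation}

\Step{Step 3: conjugate into $U$}
Put $h=\exp_G(-m\widetilde X)$ and $y_j=\exp_G(jt\widetilde Y/m)$ for
$1\leq j\leq M$.  As $m\to\infty$, each $y_j$ tends to the identity, while
\eqref{eq:shear} gives
\[
 q(h^{-1}y_j^{-1}y_ih)=\exp\bigl((i-j)t(Z+Y/m)\bigr)
 \longrightarrow\exp\bigl((i-j)tZ\bigr).
\]
For large $m$, all $y_j$ lie in $U$, and \eqref{eq:spreading} follows from
\eqref{eq:small} and the continuity of $c_w$.
\end{proof}

\begin{example}[A nonexponential group]
Let the group of orientation-preserving motions of the plane act on $L^2$ of
the unit circle.  Rotations act by rotating the variable, and translation by
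$a\in\R^2$ acts by multiplication with $\theta\mapsto\e^{ia\cdot\theta}$.  In
Step~1, take $X$ to be a translation and $Y$ the rotation.  Then $Z$ is a
translation perpendicular to $X$.  It acts without eigenvectors, because a line
meets the circle in at most two points.
\end{example}

\section{Beyond solvable groups}\label{sec:beyond}

The storage theorem \cite[Theorem~3.6]{O26} assumes the hypothesis of the
following proposition, together with $\pi(h_m)\to0$ weakly.  The proposition
and Theorem~\ref{thm:exhaustion} therefore imply that theorem, with Parseval
bounds.

\begin{proposition}\label{prop:storage}
Let $A$ be a nondiscrete Hausdorff topological group, $p:A\to G$ a continuous
homomorphism, and $(h_m)$ a sequence in $G$.  Suppose that
$\pi(h_mp(a)h_m^{-1})\to0$ in the weak operator topology for every $a\neq e$ in
some identity neighborhood $W\subset A$.  Then $\pi$ is spreading.
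\end{proposition}

\begin{proof}
Let $w$, $M$, and $U$ be given.  Every identity neighborhood in $A$ is
infinite, so there are distinct $a_1,\ldots,a_M$ with $p(a_j)\in U$ and
$a_j^{-1}a_i\in W$ for all $i,j$.  Then \eqref{eq:spreading} holds with
$y_j=p(a_j)$ and $h=h_m^{-1}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
We verify the hypothesis of Proposition~\ref{prop:storage} as in
\cite[Section~5]{O26}; Theorem~\ref{thm:exhaustion} then applies.  We use the
Howe--Moore theorem \cite{HM}.  It states that if $G_1$ is $\SL_d(\Bbbk)$, or a
connected noncompact simple real Lie group with finite center, then the matrix
coefficients of a unitary representation of $G_1$ without nonzero fixed vectors
vanish at infinity.

For $G=\SL_d(\Bbbk)$, irreducibility excludes fixed vectors.  Choose
$c\in\Bbbk$ with $|c|>1$, and put $p(t)=I+tE_{12}$ and
$h_m=\operatorname{diag}(c^m,c^{-m},1,\ldots,1)$.  Then
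$h_mp(t)h_m^{-1}=p(c^{2m}t)$ tends to infinity for $t\neq0$.

In the real case, some noncompact simple factor $G_1$ acts nontrivially.
Otherwise $\pi$ would be irreducible on the product of the compact factors, and
hence finite-dimensional.  Since $G_1$ is normal, it has no nonzero fixed
vector.  Its Lie algebra contains a restricted root vector $Y\neq0$ and an
element $H$ with $[H,Y]=Y$.  Put $p(t)=\exp_GtY$ and $h_m=\exp_GmH$.  As
$\operatorname{ad}Y$ is nonzero and nilpotent, $\operatorname{Ad}p(t)$ is a
nonconstant polynomial in $t$.  So $h_mp(t)h_m^{-1}=p(\e^mt)$ tends to infinity
in $G_1$ for $t\neq0$.
\end{proof}

\section{The abelian effective quotient}\label{sec:abelian}

This case is the classical Gabor basis in other coordinates.  One-parameter
subgroups of $G$ already satisfy the Weyl relations, so no projective
representation has to be lifted.

\begin{proposition}[The abelian case]\label{prop:abelian}
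Let $\pi$ be an infinite-dimensional irreducible representation of a connected
Lie group $G$, and suppose that $Q$ is abelian.  Then there is an orthonormal
basis $\{\pi(\gamma)\phi:\gamma\in\Gamma\}$ such that $q$ maps $\Gamma$
bijectively onto a lattice in $Q$.
\end{proposition}

\begin{proof}
Since $Q$ is connected and abelian, $\exp:\fq\to Q$ is a surjective
homomorphism.

\Step{Step 1: find the symplectic form}
Commutators of $G$ lie in $K$, so
\[
 \pi(g)\pi(g')=\beta(q(g),q(g'))\,\pi(g')\pi(g)
\]
for a continuous function $\beta:Q\times Q\to\T$.  It is a character in each
variable, and $\beta(x,x)=1$.  As $\fq\times\fq$ is simply connected, we can
write $\beta(\exp X,\exp Y)=\e^{2\pi i\omega(X,Y)}$ with $\omega$ real,
continuous, and zero at the origin.  Continuous integer-valued functions on a
vector space are constant.  Hence $\omega$ is additive in each variable and
$\omega(X,X)=0$, so $\omega$ is an alternating bilinear form.

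If $\omega(X,\cdot)=0$, Schur's lemma gives $\exp tX=e$ for all $t$, so $X=0$.
If $\exp X=e$, the linear functional $\omega(X,\cdot)$ is integer-valued, so it
vanishes and again $X=0$.  Thus $\omega$ is nondegenerate and $\exp$ is an
isomorphism.

\Step{Step 2: transport the Gabor basis}
Choose a basis $X_1,\ldots,X_d,Y_1,\ldots,Y_d$ of $\fq$ with
$\omega(X_i,X_j)=\omega(Y_i,Y_j)=0$ and $\omega(Y_i,X_j)=\delta_{ij}$.  Here
$d\geq1$, since $\dim\cH>1$.  For $x,\xi\in\R^d$, put
\[
 a(x)=\prod_{j=1}^d\exp_G(x_j\widetilde X_j),\qquad
 b(\xi)=\prod_{j=1}^d\exp_G(\xi_j\widetilde Y_j).
\]
By Step~1, $\alpha=\pi\circ a$ and $\mu=\pi\circ b$ are representations of
$\R^d$ satisfying \eqref{eq:weyl}, and $(x,\xi)\mapsto q(b(\xi)a(x))$ is an
isomorphism of $\R^{2d}$ onto $Q$.  In particular, each $\pi(g)$ is a scalar
multiple of some $\mu(\xi)\alpha(x)$, so the pair is irreducible.  By the
Stone--von Neumann theorem, we may assume that it consists of the translations
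and modulations of $L^2(\R^d)$.  Take
\[
 \phi=\mathbf1_{[0,1)^d},\qquad\Gamma=\{b(l)a(k):k,l\in\Z^d\}.
\]
The orbit vectors form the Fourier bases of the cubes $k+[0,1)^d$, and hence an
orthonormal basis of $L^2(\R^d)$.  The map $q$ sends $\Gamma$ bijectively onto
the image of $\Z^{2d}$, which is a lattice.
\end{proof}

\section{Proof of the main theorem and final remarks}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $Q$ is connected and solvable.  If it is nonabelian, then $\pi$ is
spreading by Proposition~\ref{prop:nonabelian}, and
Theorem~\ref{thm:exhaustion} provides $\phi$ and $\Gamma$.  If it is abelian,
Proposition~\ref{prop:abelian} provides them, since an orthonormal basis is a
Parseval frame and a lattice is relatively separated.
\end{proof}

\begin{remark}[Why the frame is exact]
The vectors $P^\perp r_j$ in Lemma~\ref{lem:step} do not become small as
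$N\to\infty$.  When the target frame is fixed in advance, terms of this kind
remain in the error.  Here they only have to fit below $I$ on the range of
$P^\perp$.  Whatever they contribute is then part of the frame operator from
which the next defect is computed.
\end{remark}

\begin{remark}[What is not proved]
In the nonabelian case our generator has norm less than $\frac12$, so the frame
is not an orthonormal basis.  We do not decide whether an orbit orthonormal
basis always exists, and we claim no localization of $\phi$ and no group
structure on $\Gamma$.
\end{remark}

\end{document}
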